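\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title[Supercritical Fokker--Planck equations: the full range]{Singularities and relaxation in $L^1$-supercritical Fokker--Planck equations: The full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

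\begin{abstract}
The equation $\partial_tf=\nabla\cdot(\nabla f+vf(1+f^\gamma))$, $\gamma\ge1$, is studied beyond blow-up in every dimension $d>2/\gamma$, without symmetry assumptions. Let $N=d-2-2/\gamma$. For $N<0$ and isotropic data, Hopf showed that singularities have a universal profile and that solutions converge to the minimiser of the free energy. We prove that, for every $N$, all solutions with integrable data converge in total variation, and that the limit is always the minimiser if and only if $N\le0$. For $N>0$ the condensate never loses mass, and every Bose--Einstein distribution completed by a point mass occurs as a limit. For data with finite second moment the convergence is exponential if $N<2$, of order $\ee^{-c\sqrt t}$ if $N=2$, and of order $t^{-2/(N-2)}$ if $N>2$. The last two rates are attained by smooth data. We also determine the singularity profile in all cases. It is universal only for $N<0$.
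\end{abstract}

\maketitle

\section{Introduction}

We consider non-negative solutions of
\begin{equation}\label{FP}\tag{FP}
\partial_tf=\nabla\cdot\big(\nabla f+v\,h(f)\big)\quad\text{in }(0,\infty)\times\R^d,\qquad f(0)=\fin,
\end{equation}
with $h(s)=s+s^{1+\gamma}$ and $\gamma\ge1$. The case $\gamma=1$ is the model of Kaniadakis and Quarati~\cite{KQ} for a Bose gas. The equation conserves mass and formally dissipates the free energy $\mathcal H(f)=\int(\frac12|v|^2f+\Phi(f))$, where $\Phi(0)=\Phi'(\infty)=0$ and $\Phi''=1/h$. The dissipation vanishes on the Bose--Einstein distributions
\begin{equation}\label{F}
F_\theta(v)=\big(\ee^{\gamma(|v|^2/2+\theta)}-1\big)^{-1/\gamma},\qquad \theta\ge0 .
\end{equation}
If $\gamma d>2$, their masses $m_\theta$ are bounded by the critical mass $m_c:=m_0<\infty$, and any further mass has to be stored in a condensate at the origin. The candidates for an equilibrium of mass $m$ thus form the set
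\[
\cE_m=\{F_\theta+(m-m_\theta)\delta_0:\ \theta\ge0,\ m_\theta\le m\}.
\]
An element of $\cE_m$ is determined by its point mass, which ranges over $[(m-m_c)_+,m)$. By~\cite{BGT}, the one with the smallest point mass is the unique minimiser $\mu_{\min}$ of $\mathcal H$ among measures of mass $m$.

For $\gamma=1$, solutions are globally regular when $d=2$~\cite{CCLR} and may blow up when $d=3$~\cite{Tos}. Carrillo, Hopf and Rodrigo~\cite{CHR} analysed the flow beyond blow-up for $d=1$, $\gamma>2$. Numerical studies can be found in~\cite{CHW,TTZ}. The starting point of the present paper is the work of Hopf~\cite{Hopf}, who constructed global measure solutions whenever $\gamma d>2$. Under the two further assumptions that the data are isotropic and that
\[
N:=d-2-\tfrac2\gamma
\]
is negative, she proved that every singularity has the profile $F_0+O(|v|^{2-d})$ and that the solution converges to $\mu_{\min}$ \cite[Theorems 1.2 and 1.7]{Hopf}. For anisotropic data she obtained an upper bound on the profile, and convergence when the data dominate an isotropic function of supercritical mass. She left the general anisotropic case open and conjectured that new phenomena may occur for $N\ge0$ \cite[Remarks 1.3 and 1.8]{Hopf}.

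We remove both assumptions. It turns out that there are two thresholds, $N=0$ and $N=2$. They reflect the fact that, near the origin, the adjoint of the linearisation at $F_0$ acts on radial functions like $\partial_r^2+\frac{N-1}r\partial_r$. For $N>0$ the origin is a pure outflow boundary. The same is known for the one-dimensional Kompaneets equation~\cite{EHV,BILLP} and for \eqref{FP} without diffusion~\cite{CDT}, and these works are the closest analogues of our results in that regime.

Several of our tools are borrowed. The temporal Lipschitz bound and its use in an ordinary differential inequality go back to~\cite{CHR,Hopf}. To dispense with symmetry we apply such arguments to the decreasing rearrangement, following Talenti~\cite{Tal} and Bandle~\cite{Ban}; see~\cite{DN,KY} for the Keller--Segel model. The outflow property rests on a test function argument of Baras--Pierre type~\cite{BP}. The condition that selects the profile for $N=0$ is modelled on the flux-limited solutions of Imbert and Monneau~\cite{IM}. The final stage of relaxation is handled by the Hairer--Mattingly proof of Harris' theorem~\cite{HM}.

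\subsection{Main results}
Throughout, $\gamma\ge1$, $\gamma d>2$, and $\fin\ge0$ has mass $m\in(0,\infty)$. We put
\[
p=1+\gamma,\qquad \alpha=\frac2\gamma,\qquad \beta=\max\Big\{\alpha,\frac dp\Big\},\qquad\kappa=d-2-\frac dp=\frac{\gamma N}p .
\]
Note that $N>-2$ and $d/p-\alpha=N/p$. We call $\fin$ \emph{admissible} if it satisfies the hypothesis of~\cite{Hopf}: either $\fin\in L^\infty_d\cap L^1_{2d+1}$ is isotropic, or $\fin\in L^\infty_\ell\cap L^1_{\ell+d+1}$ for some $\ell>3d+1$.

\smallskip\noindent\textbf{Approximation scheme.}
Let $h_\ve$ be the truncations introduced in~\cite[Section 1.1]{Hopf}. They are Lipschitz continuous, satisfy $0\le h_\ve\le h$, and agree with $h$ on $[0,1/\ve]$. Let $f_\ve$ solve \eqref{FP} with $h_\ve$ in place of $h$. By a \emph{solution} of \eqref{FP} we mean any weak limit
\[
\mu_t=f(t)+a(t)\delta_0,\qquad t\ge0,
\]
of $f_\ve(t)$ along a sequence $\ve\downarrow0$. Solutions exist for all $\fin\in L^1$ and have mass $m$ (Section~\ref{ssec:lim}). A time $t>0$ is \emph{regular} if, for some neighbourhood $J$ of $t$, we have $a=0$ on $J$ and $f$ is a bounded classical solution on $J\times\R^d$.

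\begin{theorem}[Space profile]\label{thm:profile}
Let $\fin$ be admissible. Then $a$ is Lipschitz continuous and the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $N<0$. There are $C,r_*>0$ such that each $t>0$ is either regular or satisfies
\[
|f(t,v)-F_0(v)|\le C|v|^{2-d}\qquad\text{for }0<|v|<r_*.
\]
\item Let $N=0$. For every $t>0$ the limit $U(t)=\lim_{v\to0}|v|^{d-2}f(t,v)$ exists. For almost every $t$,
\[
\dot a(t)=\omega_d\big(U(t)^p-\alpha U(t)\big),
\]
and either $t$ is regular or $U(t)\ge U_*:=(\alpha/p)^{1/\gamma}$.
\item Let $N>0$. For every $t>0$ there is $U(t,\cdot)\in L^\infty(S)$ such that
\[
r^{d/p}f(t,r\,\cdot)\to U(t,\cdot)\quad\text{in }L^q(S)\text{ as }r\to0,\text{ for all }q<\infty,
\]
and $\dot a(t)=\int_SU(t,\xi)^p\dd\xi$ for almost every $t$. In general $U$ is not isotropic: if $\fin=\rho^{-d}g(\cdot/\rho)$ with $0\le g\in C_c^\infty(B_1)$, then $\int_0^1U(t,\xi)^p\dd t\to\int_0^\infty g(r\xi)r^{d-1}\dd r$ in $\mathcal D'(S)$ as $\rho\to0$.
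\end{enumerate}
\end{theorem}

Here $S$ is the unit sphere and $\omega_d$ its area. Since $F_0\sim\alpha^{1/\gamma}|v|^{-\alpha}$, for $N\ge0$ the density is not asymptotic to $F_0$ at almost every time at which $\dot a\ne0$. The proof is given in Section~\ref{sec:profile}.

\begin{theorem}[Long-time limit]\label{thm:limit}
For every $\fin\in L^1$, the solution converges in total variation to some $\mu_\infty\in\cE_m$ as $t\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N\le0$, then $\mu_\infty=\mu_{\min}$.
\item If $N>0$, then the solution is unique and $a$ is non-decreasing. For every $m>0$, each element of $\cE_m$ is the limit of some solution. Each element other than $\mu_{\min}$ is the limit of a solution with isotropic data in $C_c^\infty(\R^d)$.
\end{enumerate}
\end{theorem}

The failure of relaxation to $\mu_{\min}$ in (ii) is not caused by the scheme. By Lemma~\ref{l:outflow}, for $N>0$ the equation on $\R^d\setminus\{0\}$ alone determines $f$.

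\begin{theorem}[Rate of convergence]\label{thm:rate}
Define
\[
R_N(t)=\begin{cases}\ee^{-t}&\text{if }N<2,\\ \ee^{-\sqrt t}&\text{if }N=2,\\ (1+t)^{-2/(N-2)}&\text{if }N>2.\end{cases}
\]
If $\|\fin\|_{L^1_2}\le E$, there are $c,C>0$, depending only on $d,\gamma,m,E$, such that
\begin{equation}\label{rate}
\|\mu_t-\mu_\infty\|\le C\,R_N(ct)\qquad\text{for all }t\ge0 .
\end{equation}
For $N\ge2$ this is sharp up to the constants. If $\fin(v)=F_\theta(\sigma v)$ with $\theta>0$, $0<\sigma<1$ and $m>m_c$, then $\mu_\infty=\mu_{\min}$ and $\|\mu_t-\mu_{\min}\|\ge c'R_N(C't)$ for some $c',C'>0$ and all large $t$.
\end{theorem}

See Section~\ref{sec:long} for the proofs of Theorems~\ref{thm:limit} and~\ref{thm:rate}.

\begin{remark}
For the Kaniadakis--Quarati model, $N=d-4$. Thus all solutions relax to the minimiser in dimensions $3$ and $4$, but not in any dimension $d\ge5$. The rate is exponential for $d\le5$, it is $\ee^{-c\sqrt t}$ for $d=6$, and it is $t^{-2/(d-6)}$ for $d\ge7$.
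\end{remark}

\subsection{Outline}
Section~\ref{sec:scheme} collects uniform bounds and two comparison principles. Section~\ref{sec:profile} treats the profile and Section~\ref{sec:long} the long-time behaviour. The appendix contains a linear decay estimate.

\subsection{Notations}
We write $r=|v|$ and identify radial functions with their profiles. We set $\|f\|_{L^q_\ell}=\|(1+|v|^\ell)f\|_{L^q}$, and $\|\cdot\|$ is the total variation norm. The mean of $g$ over $\partial B_r$ is $\overline g(r)$, the radially decreasing rearrangement is $g^*$, and
\[
\cJ[g](r)=\int_{\partial B_r}\big(\partial_rg+r\,h(g)\big)
\]
is the flux into $B_r$. The relation $A\approx B$ means $cA\le B\le CA$.

We fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_\rho=\chi(r/\rho)$. A non-negative function $g$ on $\R$ with bounded second derivative satisfies $|g'|\le C\sqrt g$. As $p\ge2$, it follows that
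\begin{equation}\label{chi}
\chi'\le C\chi^{1/p},\qquad|\chi''|\le C(\chi')^{1/p}.
\end{equation}
The exponent $p'$ conjugate to $p$ satisfies $d-2p'=N$. Interior estimates and the Harnack inequality for linear parabolic equations with bounded coefficients are used as in~\cite{AS,Lie}.

\section{Approximation scheme}\label{sec:scheme}

\subsection{Limiting measures}\label{ssec:lim}
The following facts are taken from \cite[Proposition 1.1, Section 2 and Corollary 3.4]{Hopf}.

\begin{proposition}[Hopf]\label{prop:hopf}
Let $\fin$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $f_\ve\in C([0,\infty);L^\infty_d\cap L^1_3)$ is a positive classical solution for $t>0$, with mass $m$ and with $\|f_\ve(t)\|_{L^1_n}\le C_d\|\fin\|_{L^1_n}$ for $n=2,3$. The map $\fin\mapsto f_\ve(t)$ preserves order and isotropy and is a contraction in $L^1$.
\item There is $\tau_*>0$ such that, for small $\ve$, the function $f_\ve$ agrees on $[0,\tau_*]$ with a bounded solution of \eqref{FP}. Moreover $f_\ve\le C|v|^{-d}$, uniformly in $t$ and in small $\ve$.
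\item Every sequence $\ve\downarrow0$ has a subsequence along which $f_\ve(t)\rightharpoonup f(t)+a(t)\delta_0$ for all $t$. Along it, $f_\ve\to f$ in $C^{1,2}_{\rm loc}((0,\infty)\times(\R^d\setminus\{0\}))$, and in $L^1(\R^d\setminus B_\rho)$ locally uniformly in $t$ for each $\rho>0$. The function $f$ is positive and solves \eqref{FP} away from the origin.
\item $\fin$ lies below an isotropic admissible function. If $N<0$, there is $B$ such that $f\le F_0+B|v|^{2-d}$ for all $t$ and all $v$ in a fixed neighbourhood of the origin.
\end{enumerate}
\end{proposition}

By (a), the map $\fin\mapsto f_\ve(t)$ extends continuously to all non-negative $\fin\in L^1$. Apply (c) to a countable dense set of data and use a diagonal argument. Then every sequence $\ve\downarrow0$ has a subsequence along which $f_\ve(t)$ converges weakly for all data and all $t$. We fix such a subsequence. The map $\fin\mapsto\mu_t$ preserves mass and order, and
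\begin{equation}\label{contr}
\|\mu_t-\tilde\mu_t\|\le\|\fin-\tilde f_{\rm in}\|_{L^1}.
\end{equation}
In particular $\mu_t$ is always of the form $f(t)+a(t)\delta_0$. For $\theta>0$ and small $\ve$, $F_\theta$ is a steady state of the scheme. Hence data below $F_\theta$ give global solutions below $F_\theta$.

From now on the data are admissible unless stated otherwise. Passing to the limit in the mass balance for $f_\ve$ gives
\begin{equation}\label{balance}
\frac{\mathrm d}{\mathrm dt}\mu_t(B_r)=\cJ[f(t)](r).
\end{equation}

\subsection{Uniform bounds}

\begin{lemma}\label{l:ode}
Let $W\ge0$ be locally Lipschitz on $(0,R]$ with $W'+rW^p\le\delta r^{1-d}$, where $\delta\ge0$. Then $W(r)\le C(\delta^{1/p}r^{-d/p}+r^{-\alpha})$ with $C=C(d,\gamma)$.
\end{lemma}
\begin{proof}
Fix $r$ and define $W_0$ by $rW_0^p/4=\delta(r/2)^{1-d}$. On $[r/2,r]$ we have $W'\le-rW^p/4$ wherever $W\ge W_0$. So either $W(r)\le W_0$, or this inequality holds on the whole interval and gives $W(r)^{-\gamma}\ge\gamma r^2/8$.
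\end{proof}

\begin{lemma}\label{l:bounds}
There is $K$ such that, for $t\ge\tau_*/2$ and small $\ve$,
\begin{equation}\label{lip}
\|\partial_tf_\ve(t)\|_{L^1}\le K,\qquad\|\partial_tf(t)\|_{L^1}\le K,\qquad|\cJ[f(t)]|\le K .
\end{equation}
Furthermore,
\begin{equation}\label{upper}
f(t,v)\le C|v|^{-\beta}\qquad\text{for }t\ge0,\ |v|\le1,
\end{equation}
and there is $C_m$, depending only on $d,\gamma,m$, such that
\begin{equation}\label{avg}
\frac1T\int_s^{s+T}\overline f(t,r)\dd t\le C_m\,r^{-\beta}\qquad\text{for }s\ge0,\ T\ge1,\ r\le1 .
\end{equation}
\end{lemma}
\begin{proof}
On $[0,\tau_*]$ the bounded function $f=f_\ve$ solves
\[
\partial_tf=\Delta f+h'(f)v\cdot\nabla f+d(1+f^\gamma)f.
\]
Let $t\in[\tau_*/2,\tau_*]$, and rescale the backward cylinder $Z$ of radius $\rho=c/(1+|v|)$ at $(t,v)$ to unit size. The coefficients are then bounded, and hence H\"older continuous in the interior. Interior estimates give $|\partial_tf(t,v)|\le C\rho^{-2}|Z|^{-1}\int_Zf$. By the bound on the third moment, the integral of $|\partial_tf(t)|$ over $\{2^j\le1+|v|<2^{j+1}\}$ is at most $C2^{-j}$. This proves the first bound in \eqref{lip} for $t\le\tau_*$. The $L^1$ contraction, applied to time translates of $f_\ve$, extends it to later times. The other two bounds follow as $\ve\to0$.

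If $f$ is isotropic, \eqref{upper} follows from $\cJ[f(t)]\le K$ and Lemma~\ref{l:ode} for $t\ge\tau_*/2$, and from boundedness for smaller $t$. The general case follows by comparison, using Proposition~\ref{prop:hopf}(d).

Finally, let $W$ be the left-hand side of \eqref{avg}. By \eqref{balance} and Jensen's inequality, $\omega_dr^{d-1}(W'+rW^p)\le m/T$, so Lemma~\ref{l:ode} applies.
\end{proof}

By \eqref{balance} and \eqref{lip}, $a$ is Lipschitz continuous. Since $\partial_tf(t)\in L^1$, the limit $\cJ[f(t)](0+)$ exists for every $t>0$. Dominated convergence gives
\begin{equation}\label{adot}
\dot a(t)=\cJ[f(t)](0+)\qquad\text{for almost every }t.
\end{equation}

\subsection{Comparison without a boundary condition}
Let $f,\tilde f\ge0$ solve \eqref{FP} away from the origin, and put $w=(f-\tilde f)_+$ and $H=(h(f)-h(\tilde f))_+$. Kato's inequality reads $\partial_tw\le\Delta w+\nabla\cdot(vH)$. Since $p\ge2$, we have $H\ge h'(\tilde f)w+w^p$. So for radial non-decreasing $\vp\ge0$ that vanish near the origin,
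\begin{equation}\label{kato}
\frac{\mathrm d}{\mathrm dt}\int w\vp\le\int w\big(\Delta\vp-h'(\tilde f)\,r\vp'\big)-\int r\vp'w^p .
\end{equation}
This is justified by a cut-off at infinity, provided $w\vp$ and $H\vp$ are integrable in space, locally integrably in time.

\begin{lemma}[Outflow]\label{l:outflow}
Let $N>0$, and let $f,\tilde f\ge0$ be classical solutions on $(0,\infty)\times(\R^d\setminus\{0\})$. Suppose that for all $\rho,T>0$ both belong to $C([0,T];L^1(\R^d\setminus B_\rho))$ and are bounded on $[0,T]\times(\R^d\setminus B_\rho)$. Then
\begin{equation}\label{outflow}
\int w(t)\chi_\rho\le\int w(s)\chi_\rho+C(d,\gamma)\,\rho^N(t-s)\qquad\text{for }0\le s\le t .
\end{equation}
In particular, $\|(f-\tilde f)_+(t)\|_{L^1}$ is non-increasing.
\end{lemma}
\begin{proof}
By \eqref{chi} and Young's inequality,
\[
w\,\Delta\chi_\rho\le C\rho^{-2}\chi'(r/\rho)^{1/p}w\le r\chi_\rho'\,w^p+C\rho^{-2p'}\mathbf 1_{B_{2\rho}}.
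\]
Insert this in \eqref{kato} to obtain \eqref{outflow}. Then let $\rho\to0$.
\end{proof}

Thus for $N>0$ the solution is unique, and the choice $\tilde f=0$ shows that $a$ is non-decreasing. By \eqref{contr}, both facts extend to all data in $L^1$.

Still for $N>0$, consider data of mass $m$ supported in $B_\rho$. Then \eqref{outflow} and \eqref{avg} give
\begin{equation}\label{conc}
\|f(1)\|_{L^1}\le\int_0^1\|f(t)\|_{L^1}\dd t\le C\rho^N+C\,C_m\,\rho^{2+\kappa}\qquad(\rho\le\tfrac12).
\end{equation}

\subsection{Rearrangements}
Define
\[
\cM_\ve(t,r)=\int_{B_r}f_\ve^*(t)=\max_{|D|=|B_r|}\int_Df_\ve(t).
\]
Fix $t>0$. The function $f_\ve^*(t)$ is positive and locally Lipschitz. With $\lambda=f_\ve^*(t,r)$, the maximum is attained by any set $D_r$ of measure $|B_r|$ such that $\{f_\ve>\lambda\}\subset D_r\subset\{f_\ve\ge\lambda\}$. Put $I(\lambda)=\int_{\{f_\ve>\lambda\}}\Delta f_\ve$. This is a continuous function of $\lambda>0$, because $\Delta f_\ve=0$ almost everywhere on each level set.

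\begin{lemma}\label{l:tal}
We have
\begin{align}
\int_{D_r}\partial_tf_\ve&=I(f^*_\ve(r))+\omega_dr^dh_\ve(f_\ve^*(r))&&\text{for all }r>0,\label{tal1}\\
I(f_\ve^*(r))&\le\omega_dr^{d-1}\partial_rf_\ve^*(r)&&\text{for almost all }r>0.\label{tal2}
\end{align}
\end{lemma}
\begin{proof}
The field $v(h_\ve(f_\ve)-h_\ve(\lambda))\mathbf 1_{\{f_\ve>\lambda\}}$ is Lipschitz with compact support. Hence $\int_{D_r}\nabla\cdot(vh_\ve(f_\ve))=d|B_r|h_\ve(\lambda)$, which gives \eqref{tal1}.

Inequality \eqref{tal2} is Talenti's~\cite{Tal}. Let $r'>r$ and $\lambda'=f_\ve^*(r')$. The Cauchy--Schwarz inequality, the coarea formula and the isoperimetric inequality give
\[
-\int_{\lambda'}^\lambda I=\int_{\{\lambda'<f_\ve<\lambda\}}|\nabla f_\ve|^2\ge\frac{\big((\lambda-\lambda')\,\omega_dr^{d-1}\big)^2}{|B_{r'}\setminus B_r|}.
\]
The identity on the left holds for any two levels, so $I\le0$. This settles the case $\partial_rf_\ve^*(r)=0$. Otherwise, divide by $\lambda-\lambda'$ and let $r'\downarrow r$.
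\end{proof}

A \emph{barrier} on $[t_1,t_2]\times[0,r_0]$ is a continuous function $\phi(t,r)=A(t)+\int_{B_r}G(t)$ with the following properties. We have $A\ge0$, the function $G(t)\ge0$ is radial and $C^1$ in $r>0$, and
\[
\partial_t\phi\ge\cJ[G]\qquad\text{for }t>t_1,\ 0<r<r_0 .
\]
Here $\partial_t$ denotes the left derivative.

\begin{lemma}[Comparison of concentration]\label{l:cp}
If a barrier $\phi$ satisfies $\cM_\ve\le\phi$ at $t=t_1$ and at $r=r_0$, then $\cM_\ve\le\phi$ throughout. The case $r_0=\infty$ is allowed if $\phi\to m$ as $r\to\infty$, uniformly in $t$.
\end{lemma}
\begin{proof}
Otherwise, for small $\delta>0$, the function $\cM_\ve-\phi-\delta(t-t_1)$ has a positive maximum. As $\cM_\ve(t,0)=0$, it is attained at a point with $t>t_1$ and $0<r<r_0$. There $f_\ve^*=G$. Also $I(f_\ve^*(r))\le\omega_dr^{d-1}\partial_rG$, since otherwise \eqref{tal2} and continuity would make $f_\ve^*-G$ strictly increasing near $r$.

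For $s<t$ we have $\int_{D_r}f_\ve(s)\le\cM_\ve(s,r)$, with equality at $s=t$. So \eqref{tal1} and $h_\ve\le h$ give
\[
\partial_t\phi+\delta\le\int_{D_r}\partial_tf_\ve\le\cJ[G],
\]
which is a contradiction.
\end{proof}

Our main barriers are built from dilated equilibria. Since $\partial_rF_\theta=-rh(F_\theta)$,
\begin{equation}\label{dil}
\cJ[F_\theta(\sigma\,\cdot)](r)=-\omega_d(\sigma^2-1)\,\sigma^{-d}s^dh(F_\theta(s)),\qquad s=\sigma r .
\end{equation}

\begin{lemma}[Regularity criterion]\label{l:reg}
Let $\sigma_1>1$ and $r_0>0$. Suppose that $\cM_\ve(t,r)\le\int_{B_r}F_0(\sigma_1v)\dd v$ on $[t_1,t_2]\times[0,r_0]$. Then, for every $\tau>0$,
\[
\|f_\ve(t)\|_{L^\infty}\le C(d,\gamma,\sigma_1,r_0,\tau)\qquad\text{for }t_1+\tau\le t\le t_2 .
\]
\end{lemma}
\begin{proof}
Fix $\sigma\in(1,\sigma_1)$. Since $N>-2$, we can also fix $\nu\in(0,1)$ with $N+2\nu>0$. For $s\le\sigma r_0$ and $0<\theta\le1$ we have $h(F_\theta(s))\approx(s^2+\theta)^{-p'}$, and we claim that
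\begin{equation}\label{Hs}
\int_{B_s}h(F_\theta)\le C\theta^{-\nu}s^dh(F_\theta(s)).
\end{equation}
This is clear for $s^2\le\theta$. For $s^2\ge\theta$, use $(r^2+\theta)^{-p'}\le\theta^{-\nu}r^{2\nu-2p'}$. The left-hand side is then at most $C\theta^{-\nu}s^{N+2\nu}$, while $s^dh(F_\theta(s))\approx s^N$.

Choose $\theta_1\in(0,1]$ so small that $\int_{B_{r_0}}F_{\theta_1}(\sigma v)\ge\int_{B_{r_0}}F_0(\sigma_1v)$. Put
\[
\theta(t)=\min\{\theta_1,(c(t-t_1))^{1/(1-\nu)}\},\qquad\phi(t,r)=\int_{B_r}F_{\theta(t)}(\sigma v)\dd v .
\]
Since $\partial_\theta F_\theta=-h(F_\theta)$, we have $\partial_t\phi=-\dot\theta\sigma^{-d}\int_{B_s}h(F_\theta)$ with $s=\sigma r$, and $0\le\dot\theta\le c\,\theta^\nu/(1-\nu)$. By \eqref{dil} and \eqref{Hs}, $\phi$ is a barrier if $c$ is small. Lemma~\ref{l:cp} gives $\cM_\ve\le\phi$. Dividing by $|B_r|$ and letting $r\to0$, we find $\|f_\ve(t)\|_{L^\infty}\le F_{\theta(t)}(0)$.
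\end{proof}

In particular, if the hypothesis of Lemma~\ref{l:reg} holds for all small $\ve$, then every $t\in(t_1,t_2)$ is regular.

\section{Space profile}\label{sec:profile}

All times in $(0,\tau_*)$ are regular, and Theorem~\ref{thm:profile} is trivial for them. We therefore fix $t_0\ge\tau_*$.

\subsection{The case $N<0$}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(i)]
Define
\[
Z(r)=\frac K{\omega_d}\int_0^r\frac{\rho^{1-d}}{F_0(\rho)}\dd\rho .
\]
This is finite because $N<0$, and $F_0Z\le Br^{2-d}$ for $r\le1$ after enlarging $B$. Lemma~\ref{l:tal} and \eqref{lip} give $\cJ[f_\ve^*(t)]\ge-K$ for $t\ge\tau_*/2$. As $\partial_rF_0=-r(1+F_0^\gamma)F_0$, the function $z=1-f_\ve^*(t)/F_0$ satisfies
\begin{equation}\label{z}
\partial_r(z-Z)\le0\qquad\text{almost everywhere on }\{z\ge0\}.
\end{equation}

\emph{Case 1: $f^*(t_0,r_0)<F_0(r_0)(1-Z(r_0))$ at some continuity point $r_0\in(0,1)$ of $f^*(t_0)$.} We have $f_\ve(t)\to f(t_0)$ in measure as $(\ve,t)\to(0,t_0)$, and hence $f_\ve^*(t,r_0)\to f^*(t_0,r_0)$. So there is $\delta>0$ such that $z-Z\ge\delta$ at $r_0$, for all small $\ve$ and all $t$ near $t_0$. By \eqref{z}, this inequality persists on $(0,r_0]$. Therefore $f_\ve^*(t,r)\le(1-\delta)F_0(r)\le F_0(\sigma_1r)$ for some $\sigma_1>1$ and all small $r$. By Lemma~\ref{l:reg}, $t_0$ is regular.

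\emph{Case 2: there is no such point.} Put $G_\pm=F_0\pm Br^{2-d}$. Near the origin we then have $f^*(t_0)\ge G_-$, and $f(t_0)\le G_+$ by Proposition~\ref{prop:hopf}(d). Moreover $G_+$ is decreasing there and asymptotic to $F_0$.

Let $r$ be small and $\lambda=G_+(2r)$, so that $\{f(t_0)>\lambda\}\subset B_{2r}$. By equimeasurability,
\[
\int_{B_{2r}}\big[(G_+-\lambda)_+-(f(t_0)-\lambda)_+\big]\le\int_{B_{2r}}\big[(G_+-\lambda)_+-(G_--\lambda)_+\big]\le Cr^2 .
\]
The integrand on the left equals $\min\{G_+-f(t_0),G_+-\lambda\}\ge0$. On $B_r$ it is at least $c(G_+-f(t_0))$, because $G_+-\lambda\ge cG_+$ there. Hence $\int_{B_r}|f(t_0)-F_0|\le Cr^2$. By \eqref{lip}, the same bound holds for all $t\in[t_0-r^2,t_0]$.

The difference $w=f-F_0$ solves $\partial_tw=\Delta w+\nabla\cdot(bvw)$, where $b$ is a difference quotient of $h$. By \eqref{upper}, $|b|\le Cr^{-2}$ on $B_r\setminus B_{r/4}$. After parabolic rescaling, the local $L^1$--$L^\infty$ estimate gives $|w(t_0,v)|\le Cr^{2-d}$ for $|v|=r/2$. No constant depends on $t_0$.
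\end{proof}

\subsection{An energy bound for $N\ge0$}
Let $N\ge0$, so that $d\ge3$, $\beta=d/p$ and $\kappa\ge0$. Put $s=\log r$ and $u(s,\xi)=r^\beta f(t_0,r\xi)$. By \eqref{upper}, $u$ is bounded for $s\le0$. With $\vartheta(s)=\ee^{\kappa s}(\ee^{2s}-\beta)$, the equation at time $t_0$ and the flux become
\begin{gather}
\partial_s\big(\ee^{\kappa s}\partial_su+\vartheta u+u^p\big)+\ee^{\kappa s}\Delta_Su=\ee^{ds}\partial_tf,\label{cyl}\\
\cJ[f(t_0)]=\int_S\big(\ee^{\kappa s}\partial_su+\vartheta u+u^p\big).\label{cylflux}
\end{gather}
By \eqref{lip}, the right-hand side of \eqref{cyl} is integrable over $\R\times S$. Testing \eqref{cyl} with $\zeta(s)u$, where $\zeta\in C_c^\infty(-\infty,0)$, gives
\[
\iint\zeta\ee^{\kappa s}|\nabla_{s,\xi}u|^2=\iint\Big(\frac{u^2}2\big[(\ee^{\kappa s}\zeta')'+\zeta\vartheta'-\zeta'\vartheta\big]-\frac p{p+1}\zeta'u^{p+1}-\zeta u\,\ee^{ds}\partial_tf\Big).
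\]
Choose cut-offs $\zeta$ that equal $1$ on $[-L,-1]$, vanish outside $[-L-1,0]$, and are bounded in $C^2$. Since $\vartheta'$ is integrable on $(-\infty,0)$, the right-hand side stays bounded as $L\to\infty$. Thus
\begin{equation}\label{energy}
\int_{-\infty}^{-1}\int_S\ee^{\kappa s}|\nabla_{s,\xi}u|^2<\infty .
\end{equation}

\subsection{The case $N=0$}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(ii)]
Here $\kappa=0$ and $\beta=\alpha=d-2$. Let $Q(U)=U^p-\alpha U$.

\emph{Step 1: existence of the limit.} The functions $g(\tau,y)=r^\alpha f(t_0+r^2\tau,ry)$ solve $\partial_\tau g=\Delta g+\nabla\cdot(y(r^2g+g^p))$, and they are bounded on annuli uniformly in small $r$. By interior estimates, the translates $u(s+\cdot,\cdot)$ are precompact in $C^1_{\rm loc}(\R\times S)$ as $s\to-\infty$. By \eqref{energy}, every limit point is a constant $U$, and \eqref{cylflux} gives $\omega_dQ(U)=\cJ[f(t_0)](0+)$. This equation has at most two roots, and the set of limit points is connected. So $u$ converges uniformly to a constant $U(t_0)$. The formula for $\dot a$ follows from \eqref{adot}.

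\emph{Step 2: the alternative.} By \eqref{lip}, the curve $t\mapsto f(t)\in L^1$ is the Bochner integral of $\partial_tf$. Hence it is differentiable almost everywhere. Let $t_0$ be a point of differentiability at which $\dot a=\omega_dQ(U)$, and suppose that $U=U(t_0)<U_*$. We must show that $t_0$ is regular.

Put $\cM(t,r)=a(t)+\int_{B_r}f^*(t)$. The function $\partial_tf(t_0)$ has small integral over sets of small measure. Hence, as $(t,r)\to(t_0,0)$,
\begin{equation}\label{taylor}
\cM(t,r)\le a(t_0)+\omega_dQ(U)(t-t_0)+\tfrac12\omega_dUr^2+o(r^2+|t-t_0|).
\end{equation}
Conservation of mass gives $\int(f_\ve-f)_+=a+\int(f-f_\ve)_+$. Therefore
\begin{equation}\label{usc}
\cM_\ve(t,r)\le\cM(t,r)+\int(f(t)-f_\ve(t))_+ ,
\end{equation}
and the last term tends to zero locally uniformly in $t$.

The function $Q$ is strictly decreasing on $[0,U_*]$, and $Q(0)=0$. Choose $U_1\in(U,U_*)$ and $q$ with $Q(U_1)<q<Q(U)\le0$, and set
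\[
\phi(t,r)=\big(a(t_0)-\delta r_0^2+\omega_dq(t-t_0)\big)_++\tfrac12\omega_dU_1r^2 .
\]
Its density $U_1r^{2-d}$ has flux $\omega_d(Q(U_1)+U_1r^2)$, while $\partial_t\phi\ge\omega_dq$. So $\phi$ is a barrier for $r\le r_0$ if $r_0$ is small.

Fix $0<\delta<\omega_d\min\{Q(U)-q,\frac12(U_1-U)\}$. By \eqref{taylor}, for small $r_0$ we have $\phi>\cM$ on $\{t_0-r_0^2\}\times[0,r_0]$ and on $[t_0-r_0^2,t_0]\times\{r_0\}$. By continuity, the latter inequality persists up to some $t_2>t_0$. Now \eqref{usc} and Lemma~\ref{l:cp} give $\cM_\ve\le\phi$ on $[t_0-r_0^2,t_2]\times[0,r_0]$ for all small $\ve$.

Letting $\ve\to0$ and then $r\to0$, we obtain $a(t_0)\le(a(t_0)-\delta r_0^2)_+$, so that $a(t_0)=0$. The first term of $\phi$ therefore vanishes near $t_0$, and there $\cM_\ve\le\frac12\omega_dU_1r^2$. Since $U_1<\alpha^{1/\gamma}$, Lemma~\ref{l:reg} shows that $t_0$ is regular.
\end{proof}

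\subsection{The case $N>0$}
We need a stationary counterpart of Lemma~\ref{l:outflow}. Write $\mathcal Lg=\nabla\cdot(\nabla g+vh(g))$.

\begin{lemma}\label{l:trace}
Let $N>0$, and let $g,\tilde g\ge0$ be $C^2$ on $\overline B_R\setminus\{0\}$. Put
\[
\delta=\int_{\partial B_R}\big(|\partial_r(g-\tilde g)|+R\,|h(g)-h(\tilde g)|\big)+\int_{B_R}|\mathcal Lg-\mathcal L\tilde g| .
\]
Then $r^\beta\,\overline{|g-\tilde g|}(r)\le C(\delta^{1/p}+r^{N/p})$ for $r\le R$, with $C=C(d,\gamma)$.
\end{lemma}
\begin{proof}
Kato's inequality gives
\[
\Delta|g-\tilde g|+\nabla\cdot\big(v\,|h(g)-h(\tilde g)|\big)\ge-|\mathcal Lg-\mathcal L\tilde g| .
\]
Integrate this over $B_R\setminus B_r$ and write $W=\overline{|g-\tilde g|}$. For almost every $r$,
\[
\omega_dr^{d-1}\big(W'+r\,\overline{|h(g)-h(\tilde g)|}\big)\le\delta .
\]
By Jensen's inequality, $\overline{|h(g)-h(\tilde g)|}\ge W^p$. Now apply Lemma~\ref{l:ode}.
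\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(iii)]
\emph{Step 1: compactness.} Apply Lemma~\ref{l:trace} with $R=1$ to $g=f(t_0)$ and $\tilde g=g\circ O$, where $O$ is a rotation. Since $\mathcal Lg=\partial_tf(t_0)\in L^1$, the number $\delta=\delta(O)$ tends to zero as $O\to\mathrm{id}$, and
\[
\|u(s,\cdot)-u(s,O\,\cdot)\|_{L^1(S)}\le C\big(\delta(O)^{1/p}+\ee^{Ns/p}\big).
\]
By the Riesz--Kolmogorov criterion, $u(s_n,\cdot)$ is precompact in $L^1(S)$ whenever $s_n\to-\infty$. By \eqref{energy}, we can choose $s_n\to-\infty$ such that $\ee^{\kappa s_n}\partial_su(s_n,\cdot)\to0$ and $u(s_n,\cdot)\to U$ in $L^1(S)$, for some bounded $U\ge0$. Then \eqref{cylflux} gives $\cJ[f(t_0)](0+)=\int_SU^p$.

\emph{Step 2: convergence.} Let $k\in C^\infty(S)$ be positive and put $\tilde g=k(\xi)r^{-\beta}$. Then $\nabla\cdot(v\tilde g^p)=0$. Hence $\mathcal L\tilde g=O(r^{-\beta-2})$, which is integrable on $B_1$ because $\kappa>0$. Apply Lemma~\ref{l:trace} with $R=\ee^{s_n}$. The corresponding numbers $\delta$ converge to $\|U^p-k^p\|_{L^1(S)}$, and so
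\[
\limsup_{s\to-\infty}\|u(s,\cdot)-k\|_{L^1(S)}\le C\|U^p-k^p\|_{L^1(S)}^{1/p}.
\]
Letting $k\to U$ in $L^p(S)$, we obtain $u(s,\cdot)\to U$ in $L^1(S)$. As $u$ is bounded, the convergence holds in every $L^q(S)$ with $q<\infty$. The formula for $\dot a$ follows from \eqref{adot}.

\emph{Step 3: anisotropy.} Extend $k\in C^\infty(S)$ to a function homogeneous of degree zero. Test \eqref{FP} with $k\chi_R$ and let $R\to0$. By \eqref{upper} and Step 2,
\[
\int_0^1\!\int_SU^pk=\int\fin k-\int f(1)k+\int_0^1\!\int\frac{f\,\Delta_Sk}{|v|^2}.
\]
Let $\fin=\rho^{-d}g(\cdot/\rho)$. The first term on the right equals $\int gk$, and the second tends to zero as $\rho\to0$ by \eqref{conc}. By \eqref{avg}, for each $R\le1$ the third term is bounded by $CR^\kappa+CR^{-2}\int_0^1\|f(t)\|_{L^1}\dd t$, with $C$ independent of $\rho$. So it tends to zero as well.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

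In Sections~\ref{ssec:excess}--\ref{ssec:relax}, constants depend only on $d,\gamma,m$ and on a bound $E$ for $\|\fin\|_{L^1_2}$.

\subsection{Decay of the excess}\label{ssec:excess}
Let $P(r)=r^{d-1}h(F_0(r))$. For radial $\vp$,
\[
\cA\vp:=\Delta\vp-h'(F_0)\,r\vp'=P^{-1}(P\vp')' .
\]
We have $P\approx r^{N-1}$ for $r\le1$ and $P\approx r^{d-1}\ee^{-r^2/2}$ for $r\ge1$. Put
\[
V=1+r^2,\qquad\Pi(r)=\int_r^\infty PV,\qquad\Lambda(\rho)=1+\int_\rho^1\frac\Pi P .
\]
For $r\le1/2$, the quotient $\Pi/P$ is comparable to $r$ if $N<0$, to $r|\log r|$ if $N=0$, and to $r^{1-N}$ if $N>0$. For $r\ge1$ it is comparable to $r$. Hence, for $\rho\le1/4$,
\begin{equation}\label{Lambda}
\Lambda(\rho)\approx\begin{cases}1&\text{if }N<2,\\|\log\rho|&\text{if }N=2,\\\rho^{2-N}&\text{if }N>2.\end{cases}
\end{equation}

\begin{proposition}\label{prop:excess}
The function $w=(f-F_0)_+$ satisfies $\|w(t)\|_{L^1}\le CR_N(ct)$.
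\end{proposition}
\begin{proof}
For $\rho\le1/4$, define $\vp$ by $\vp(0)=0$ and $P\vp'=\chi_\rho\Pi$. Then $0\le\vp\le C\Lambda(\rho)V$ and $\cA\vp=-\chi_\rho V+\chi_\rho'\Pi/P$. On $\{\rho\le r\le2\rho\}$, \eqref{chi} and Young's inequality give
\[
w\chi_\rho'\frac\Pi P-r\vp'w^p\le\rho\,\frac\Pi P\big(C\rho^{-2}\chi_\rho^{1/p}w-\chi_\rho w^p\big)\le C\rho^{1-2p'}\frac{\Pi(\rho)}{P(\rho)} .
\]
So \eqref{kato} with $\tilde f=F_0$ yields
\begin{equation}\label{lyap}
\frac{\mathrm d}{\mathrm dt}\int w\vp+\int w\chi_\rho V\le C\rho^2\,\Pi(\rho).
\end{equation}
The right-hand side tends to zero with $\rho$, because $N>-2$.

We first note that $\|w(t)\|_{L^1}$ is non-increasing. For $N>0$ this is Lemma~\ref{l:outflow}. For $N\le0$, repeat the computation with $V$ replaced by $\mathbf 1_{B_R}$ and let $\rho\to0$. It follows that $\int w\vp_R$ is non-increasing, where $\vp_R$ is bounded, non-decreasing, and equal to a positive constant outside $B_R$. Divide by this constant and let $R\to0$.

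Now put $Y=\int wV$. Integrate \eqref{lyap} in time and use \eqref{avg} on $B_{2\rho}$. For $T\ge1$ we obtain
\begin{equation}\label{iter}
\frac1T\int_s^{s+T}Y\dd t\le\frac{C_0\Lambda(\rho)}T\,Y(s)+C_0\,e(\rho),\qquad e(\rho)=\rho^2\Pi(\rho)+\rho^{d-\beta},
\end{equation}
with $C_0\ge1$. Here $e(\rho)\to0$ as $\rho\to0$, and $e(\rho)\le C\rho^2$ if $N>0$.

We construct times $s_k$ with $Y(s_k)\le2^{-k}E$, starting from $s_0=0$. Choose $\rho_k$ with $C_0e(\rho_k)\le2^{-k-2}E$. If $N>0$ we may take $\rho_k=c2^{-k/2}$. Then \eqref{iter} provides $s_{k+1}\in[s_k,s_k+4C_0\Lambda(\rho_k)]$. By \eqref{Lambda}, $s_k$ is at most $Ck$, $Ck^2$ or $C2^{k(N-2)/2}$, according as $N<2$, $N=2$ or $N>2$. Since $\|w(t)\|_{L^1}\le2^{-k}E$ for all $t\ge s_k$, the claim follows.
\end{proof}

\subsection{Evaporation}
The next result is the only step in the proof of Theorem~\ref{thm:limit}(i) that has no counterpart for $N>0$.

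\begin{proposition}\label{prop:evap}
Let $N\le0$. There is $k=k(d,\gamma)>0$ such that the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m\ge m_c$, then $\|f(t)\|_{L^1}\ge m_c(1-\ee^{-2kt})^{d/2}$ for all $t$.
\item If $m<m_c$, there are $T,L$, depending only on $d,\gamma,m$, such that $\|f_\ve(t)\|_{L^\infty}\le L$ for all $t\ge T$ and all $\ve$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Theta(s)=\int_{|v|>s}F_0$. There is $k>0$ such that
\begin{equation}\label{k}
k\big(d\,\Theta(s)+\omega_ds^dF_0(s)\big)\le\omega_ds^dh(F_0(s))\qquad\text{for all }s>0 .
\end{equation}
Indeed, for $s\le1$ the bracket is bounded and $s^dh(F_0(s))\approx s^N\ge1$. For $s\ge1$ we have $\Theta(s)\le Cs^{d-2}F_0(s)$.

Let $\sigma(t)=(1-\ee^{-2kt})^{-1/2}$, so that $\dot\sigma=-k\sigma(\sigma^2-1)$. Put
\[
\phi(t,r)=m-\sigma^{-d}\Theta(\sigma r)=m-\sigma^{-d}m_c+\int_{B_r}F_0(\sigma v)\dd v,\qquad\phi(0,r)=m .
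\]
With $s=\sigma r$,
\[
\partial_t\phi=-k(\sigma^2-1)\sigma^{-d}\big(d\,\Theta(s)+\omega_ds^dF_0(s)\big).
\]
By \eqref{dil} and \eqref{k}, $\phi$ is a barrier as long as $m\ge\sigma^{-d}m_c$. During this time $\cM_\ve\le\phi$, by Lemma~\ref{l:cp}.

If $m\ge m_c$, this holds for all $t$. Letting $\ve\to0$ and $r\to0$ gives $a(t)\le m-\sigma^{-d}m_c$, which is (i).

If $m<m_c$, it holds up to the time $t_1$ at which $\sigma$ equals $\sigma_1=(m_c/m)^{1/d}>1$. By \eqref{dil}, $\int_{B_r}F_0(\sigma_1v)\dd v$ is a stationary barrier, so it dominates $\cM_\ve$ for all $t\ge t_1$. Lemma~\ref{l:reg} gives (ii).
\end{proof}

\subsection{Relaxation to equilibrium}\label{ssec:relax}

\begin{proof}[Proof of Theorem~\ref{thm:limit} and of \eqref{rate}]
\emph{Step 1: admissible data.} Note that $\|\mu_t-\mu\|\le2\|f(t)-F_\theta\|_{L^1}$ whenever $\mu\in\cE_m$ has density $F_\theta$.

Let $N\le0$ and $m\ge m_c$. By Propositions~\ref{prop:excess} and~\ref{prop:evap}(i),
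\[
\|f(t)-F_0\|_{L^1}=2\|(f(t)-F_0)_+\|_{L^1}+m_c-\|f(t)\|_{L^1}\le C\ee^{-ct}.
\]

Let $N\le0$ and $m=m_\theta<m_c$. By Proposition~\ref{prop:evap}(ii), for $t\ge T$ the function $f$ is a classical solution of mass $m$ with $f\le L$. The difference $f-F_\theta$ has integral zero and solves the linear equation of Lemma~\ref{l:harris}, with $1\le b\le C$. Its norm in $L^1_2$ at time $T$ is bounded. Hence it decays exponentially in $L^1$.

Let $N>0$ and fix $t>0$. Choose $\theta'>0$ with $\|F_0-F_{\theta'}\|_{L^1}\le\ee^{-t}$. Let $g$ be the solution that starts at time $t/2$ from $\min\{f(t/2),F_{\theta'}\}$. It is classical, stays below $F_{\theta'}$, and has a constant mass $m_\theta$ with $\theta\ge\theta'$. By Lemma~\ref{l:outflow} and Proposition~\ref{prop:excess},
\[
\|f(s)-g(s)\|_{L^1}\le CR_N(ct)\qquad\text{for }s\ge t/2 .
\]
The difference $g-F_\theta$ solves the equation of Lemma~\ref{l:harris} with a bounded coefficient satisfying $1\le b\le h'(F_0)$. As $r\to0$ we have $r^2h'(F_0)\to2+\alpha=d-N<d$. Moreover $|g-F_\theta|\le F_0\in L^1_2$. So the lemma applies with constants independent of $t$ and $\theta'$, and
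\[
\sup_{s\ge t}\|f(s)-F_\theta\|_{L^1}\le CR_N(ct).
\]
Hence $\mu_s$ is Cauchy in total variation as $s\to\infty$. Its limit lies in the closed set $\cE_m\cup\{m\delta_0\}$ and satisfies \eqref{rate}.

\emph{Step 2: general data.} Approximate $\fin$ in $L^1$ by admissible data of mass $m$. If $\fin\in L^1_2$, do this in $L^1_2$. Since \eqref{contr} is uniform in time, the convergence, the form of the limit and \eqref{rate} carry over. The limit is not $m\delta_0$, because $\mu_t$ dominates the solution with data $\min\{\fin,F_1\}$, which has constant positive mass and stays below $F_1$.

\emph{Step 3: the possible limits for $N>0$.} Uniqueness and the monotonicity of $a$ were shown after Lemma~\ref{l:outflow}. By \eqref{contr}, the number $a_\infty=\mu_\infty(\{0\})<m$ depends continuously on $\fin\in L^1$. Its range on the convex set of isotropic data in $C_c^\infty$ of mass $m$ is therefore an interval. By \eqref{conc} and the monotonicity of $a$, the supremum of this interval is $m$.

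If $m=m_\theta<m_c$, the datum $F_\theta$ gives the limit $\mu_{\min}$. If $m\ge m_c$, so does the datum $(m/m_c)F_0$, since its solution dominates $F_\theta$ for every $\theta>0$. Both data are $L^1$ limits of isotropic functions in $C_c^\infty$ of mass $m$. So the infimum of the interval is $(m-m_c)_+$, which completes the proof.
\end{proof}

\begin{remark}
For admissible data, \eqref{upper}, the bound $f\le C|v|^{-d}$ and interior estimates show that the density also converges in $C^2_{\rm loc}(\R^d\setminus\{0\})$ and in $L^q$ for $1\le q<d/\beta$. For $N\le0$ this is the range $q<\gamma d/2$ of~\cite[Theorem 1.7]{Hopf}.
\end{remark}

\subsection{Slow convergence}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
Extend \eqref{F} to $\theta>-|v|^2/2$, and define the radial function $\psi$ by $f=F_{-\psi}$. Then $\nabla f+vh(f)=h(f)\nabla\psi$, and \eqref{FP} becomes
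\begin{equation}\label{psi}
\partial_t\psi=\Delta\psi+h'(f)\big((\partial_r\psi)^2-r\partial_r\psi\big).
\end{equation}

\emph{Step 1: the solution rises above $F_0$.} The partial mass $M_\ve(t,r)=\int_{B_r}f_\ve$ solves
\[
\partial_tM_\ve=\omega_d\big(r^{d-1}\partial_rf_\ve+r^dh_\ve(f_\ve)\big),
\]
with boundary values $0$ at $r=0$ and $m$ at $r=\infty$. This equation obeys the comparison principle, since at an interior maximum of the difference of two partial masses the densities agree. By \eqref{dil}, $M_\ve(0,\cdot)$ is a stationary subsolution for small $\ve$. Hence $M_\ve(s)\ge M_\ve(0)$, and then $M_\ve(t+s)\ge M_\ve(t)$ for all $s,t\ge0$. In the limit we obtain $\cJ[f]\ge0$, that is, $\partial_r\psi\ge0$.

Since $m>m_c$, the function $a$ is not constant. By Theorem~\ref{thm:profile}(iii), there is $t_1$ at which $f(t_1,r)\sim Ur^{-\beta}$ with $U>0$. As $\beta>\alpha$, this implies $\psi(t_1,r)\sim r^2/2$ as $r\to0$. Therefore
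\begin{equation}\label{t1}
\psi(t_1,r)\ge\epsilon\min\{r^2,1\}\qquad\text{for all }r>0
\end{equation}
and all small $\epsilon>0$. By Lemma~\ref{l:outflow}, $f(t)\ge F_0$ for all $t\ge t_1$. In particular $\mu_\infty=\mu_{\min}$.

\emph{Step 2: a subsolution.} For $\rho\le1/4$, define $\zeta$ on $[\rho,\infty)$ by
\[
\zeta(\rho)=0,\qquad P\zeta'=Z^{-1}\ee^{-\rho^2/r^2}\big(1-\chi(2r)\big),
\]
where $Z$ is chosen so that $\zeta=1$ on $[1,\infty)$. Then $Z\approx\Lambda(\rho)$, and $\zeta\ge c$ on $[\frac12,\infty)$. The derivative of $\chi(2r)$ is supported in $[\frac12,1]$, so
\[
\cA\zeta\ge\frac{2\rho^2}{r^3}\,\zeta'-\frac{C_1}{\Lambda(\rho)}\,\zeta .
\]
For $r\ge\rho$ and $t\ge t_1$, put
\[
\underline\psi=\epsilon\rho^2\ee^{-C_1(t-t_1)/\Lambda(\rho)}\zeta,\qquad\underline f=F_{-\underline\psi}.
\]
If $\epsilon\le1/4$, then $0\le\underline\psi\le\epsilon\rho^2\le r^2/4$. The formula $h'(F_\theta)=1+p/(\ee^{\gamma(r^2/2+\theta)}-1)$ gives
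\[
0\le h'(\underline f)-h'(F_0)\le C_2\,\epsilon\rho^2r^{-4}.
\]
Fix $\epsilon$ so small that also $C_2\epsilon\le2$. Then
\[
\partial_t\underline\psi\le\cA\underline\psi-2\rho^2r^{-3}\partial_r\underline\psi\le\Delta\underline\psi-h'(\underline f)\,r\partial_r\underline\psi .
\]
By \eqref{psi}, $\underline f$ is a subsolution of \eqref{FP} in $\{r>\rho\}$. It lies below $f$ at $t=t_1$ by \eqref{t1}, and at $r=\rho$ because it equals $F_0$ there. Kato's inequality, integrated over $\{r>\rho\}$, gives $\underline f\le f$. Hence
\[
\|\mu_t-\mu_{\min}\|\ge\int_{\{1/2<r<1\}}(\underline f-F_0)\ge c\rho^2\,\ee^{-C_1(t-t_1)/\Lambda(\rho)}
\]
for all $\rho\le1/4$ and $t\ge t_1$. Choose $\rho=\ee^{-\sqrt t}$ if $N=2$, and $\rho=t^{-1/(N-2)}$ if $N>2$.
\end{proof}

\subsection{Concluding remark}
Three points are not treated here. We do not identify the best constant $c$ in \eqref{rate}. For $N\le0$ our results hold for every limit of the scheme, and we do not address whether this limit is unique. Finally, Theorem~\ref{thm:profile} is proved for admissible data only, because it relies on \eqref{lip}.

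\appendix
\section{A linear decay estimate}

\begin{lemma}\label{l:harris}
Let $B$ be a non-increasing function on $(0,\infty)$ with $\limsup_{r\to0}r^2B(r)<d$, and suppose that $B$ is bounded if $d=1$. Let $b(t,v)$ be bounded and measurable with $1\le b\le B(|v|)$. If $w$ is a bounded integrable solution of
\[
\partial_tw=\Delta w+\nabla\cdot(bvw)\quad\text{in }(0,\infty)\times\R^d,\qquad\int w(0)=0,
\]
then $\|w(t)\|_{L^1}\le C\ee^{-ct}\|w(0)\|_{L^1_2}$, where $c,C>0$ depend only on $d$ and $B$.
\end{lemma}
\begin{proof}
We follow~\cite{HM}. Choose $\delta>0$ and $r_0\le1/2$ such that $r^2B(r)\le d-\delta$ on $(0,r_0]$. Let $V\ge1$ be smooth and radial, with $V=2-r^2$ for $r\le r_0$ and $V=r^2$ for $r\ge2$. Then
\[
\Delta V-bv\cdot\nabla V\le-\lambda V+C_0\mathbf 1_D
\]
for some $\lambda>0$. Here $D=\{r_0\le r\le R\}$ if $d\ge2$, and $D=[-R,R]$ if $d=1$, with $R$ large. The set $D$ is connected, and near it $b$ is bounded in terms of $B$.

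Let $z^\pm\ge0$ be the solutions with data $w(0)_\pm$, so that $w=z^+-z^-$. Both have the constant mass $M=\frac12\|w(0)\|_{L^1}$ and satisfy
\begin{equation}\label{harris}
\frac{\mathrm d}{\mathrm dt}\int z^\pm V\le-\lambda\int z^\pm V+C_0\int_Dz^\pm .
\end{equation}
Thus $X=\int|w|V$ obeys $X(t)\le\ee^{-\lambda t}X(0)+C_1\|w(0)\|_{L^1}$, where $C_1=C_0/\lambda$. Fix $L$ such that $\ee^{-\lambda}+C_1/L<1$.

Suppose first that $X(0)\le L\|w(0)\|_{L^1}$. Integrating \eqref{harris} gives
\[
0\le2LM-\lambda MT+C_0M+C_0\int_1^T\!\int_Dz^\pm .
\]
So $\int_1^T\int_Dz^\pm\ge M$ for a fixed large $T$. By the Harnack inequality, $z^\pm(T+1)\ge cM$ on $D$. Hence $\|w(T+1)\|_{L^1}\le(1-c_1)\|w(0)\|_{L^1}$ for some $c_1>0$.

If instead $X(0)\ge L\|w(0)\|_{L^1}$, then $X(T+1)\le(\ee^{-\lambda}+C_1/L)X(0)$.

Recall that $\|w\|_{L^1}$ is non-increasing and at most $X$. In both cases, therefore, the quantity $\|w\|_{L^1}+\frac{c_1}{2C_1}X$ decreases by a fixed factor less than one over the time $T+1$. Iteration gives the claim.
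\end{proof}

\end{document}
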